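\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\varphi}
\newcommand{\G}{\mathcal{G}}

\title{A short proof of the free central\\ and non-central limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nourdin and Taqqu showed that normalized partial sums of a polynomial in a stationary semicircular sequence converge to a free Brownian motion under short-range dependence, and to a non-commutative Tchebycheff process under long-range dependence. We deduce both results from one elementary inequality, obtained by integrating the vertices of a graph first in one order and then in the opposite order. No classical limit theorem, fourth moment theorem or transfer principle is needed.
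\end{abstract}

\section{Introduction and main result}\label{s:intro}

The fluctuations of a polynomial in a stationary Gaussian sequence depend on how fast the correlations decay. When the decay is fast enough, the partial sums converge to Brownian motion (Breuer and Major \cite{BM}). When it is slow, they converge to a Hermite process, whose order is the Hermite rank of the polynomial (Dobrushin and Major \cite{DM}, Taqqu \cite{T1,T2}). Nourdin and Taqqu \cite{NT} found the same dichotomy in free probability. Our purpose is to give a short proof of their theorem.

Here is the setting; the terminology is recalled in Section \ref{s:free}. Let $\{X_k:\,k\in\Z\}$ be a centered semicircular family with $\ff(X_kX_l)=\rho(k-l)$ and $\rho(0)=1$. In particular $\rho$ is even and $|\rho|\leq 1$. The Tchebycheff polynomials are given by $U_0=1$, $U_1=x$ and $xU_s=U_{s+1}+U_{s-1}$. Fix a real polynomial
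\[
Q=\sum_{s\geq q}a_sU_s,\qquad q\geq 1,\quad a_q\neq 0,
\]
and put
\[
V_n(t)=\sum_{k=1}^{[nt]}Q(X_k),\qquad t\geq 0.
\]

\begin{thm}[{\cite[Theorem 1.2]{NT}}]\label{main}
The following hold as $n\to\infty$.
\begin{enumerate}
\item If $\sum_{k\in\Z}|\rho(k)|^q<\infty$, then $\sigma^2=\sum_{s\geq q}a_s^2\sum_{k\in\Z}\rho(k)^s$ is non-negative and
\begin{equation}\label{clt}
\frac{V_n}{\sqrt n}\ \overset{\rm f.d.d.}{\longrightarrow}\ \sigma S,
\end{equation}
where $S$ is a free Brownian motion.
\item Suppose that $\rho(k)=k^{-D}L(k)$ for $k\geq 1$, where $0<D<1/q$ and $L:(0,\infty)\to(0,\infty)$ is slowly varying at infinity and bounded away from $0$ and $\infty$ on bounded sets. Then
\begin{equation}\label{nclt}
\frac{V_n}{n^{1-qD/2}L(n)^{q/2}}\ \overset{\rm f.d.d.}{\longrightarrow}\
\frac{a_q}{\sqrt{(1-\frac{qD}{2})(1-qD)}}\,R_{1-qD/2,\,q},
\end{equation}
where $R_{H,q}$ is the non-commutative Tchebycheff process of Definition \ref{d:R}.
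\end{enumerate}
\end{thm}

In \cite{NT} the two parts are proved by unrelated methods. The first combines the classical Breuer--Major theorem with the Wiener--Wigner transfer principle of \cite{NPS}, which rests on the classical and free fourth moment theorems in their multidimensional forms. The related results in \cite{KNPS,DNN,BC} also pass through fourth moment theorems. The second part is proved in \cite{NT} by removing the higher-order terms with a Karamata-type estimate, removing the diagonals with contraction estimates, and applying dominated convergence, the integrability being checked through further contractions.

Our proof treats the two parts in the same way. A joint moment of $V_n$ is a finite sum over diagrams, and Lemma \ref{l:key} bounds the square of each term by a product with one factor for each vertex. At the scale of the theorem every factor is bounded, so a single small factor makes a diagram negligible. In the first part, a vertex with two distinct neighbours supplies such a factor. In the second, a vertex of degree greater than $q$ does. The same lemma gives the integrability needed to pass to the limit, and the diagonals need no separate treatment. The only results we quote are the basic properties of Wigner integrals and of slowly varying functions listed in Section \ref{s:free}.

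Several ingredients come from earlier work. Discarding diagrams by summing over one vertex at a time is the method of Breuer and Major \cite{BM}, who arrange the vertices by degree and then count exponents over the whole diagram. What we add is to multiply the bounds given by two opposite orders, much as row and column sums are multiplied in Schur's test. This removes the count and makes the estimate useful in both regimes. The H\"older estimate (\ref{holder}) is standard, see \cite[Section 1]{N}. The diagram formula, and the description of the diagrams that survive in (\ref{clt}), are in \cite{KNPS,NPS}; we reprove both. The use of Potter's bound and dominated convergence for (\ref{nclt}) is taken from \cite{NT}.

Sections \ref{s:free} and \ref{s:R} contain the definitions. Joint moments are expressed through diagrams in Section \ref{s:joint}, and Section \ref{s:proof} contains the key inequality and the proof of the theorem.

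\section{Background in brief}\label{s:free}

\subsection{Semicircular families}

We work in a von Neumann algebra equipped with a faithful normal tracial state $\ff$. For processes of self-adjoint elements, $F_n\overset{\rm f.d.d.}{\longrightarrow}F$ means that
\[
\ff\big(F_n(t_1)\cdots F_n(t_p)\big)\to\ff\big(F(t_1)\cdots F(t_p)\big)
\quad\mbox{for all $p\geq 1$ and $t_1,\ldots,t_p\geq 0$.}
\]
A pairing of an ordered set is {\em non-crossing} if it contains no pairs $\{a,b\}$, $\{c,d\}$ with $a<c<b<d$. Write $NC_2(p)$ for the set of non-crossing pairings of $\{1,\ldots,p\}$. Self-adjoint elements $Z_\alpha$ form a {\em centered semicircular family} \cite[Definition 8.15]{NS} if\footnote{This is the notion used in the proofs of \cite{NT}, where the $X_k$ are represented as Wigner integrals. The wording of \cite[Section 2.9]{NT}, which asks only that linear combinations be semicircular, has to be read in this way. Indeed, if $Z$ is standard semicircular and the $c_k$ are anticommuting self-adjoint unitaries, then all real linear combinations of the uncorrelated variables $X_k=Z\otimes c_k$ are semicircular, but $U_2(X_k)$ does not depend on $k$ and (\ref{clt}) fails.}
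\begin{equation}\label{wick}
\ff(Z_{\alpha_1}\cdots Z_{\alpha_p})=\sum_{\tau\in NC_2(p)}\ \prod_{\{i,j\}\in\tau}\ff(Z_{\alpha_i}Z_{\alpha_j})
\end{equation}
for all $p$ and $\alpha_1,\ldots,\alpha_p$. Free Brownian motion is the centered semicircular family with covariance $\ff(S(t)S(u))=t\wedge u$.

\subsection{Multiple Wigner integrals}

For a real function $f\in L^2(\R^m)$, let $I_m(f)$ be its multiple Wigner integral with respect to a two-sided free Brownian motion, with $I_0(c)=c$. We use the following facts from \cite[Section 5.3]{BS}. The map $I_m$ is linear, $\ff(I_m(f))=0$ for $m\geq 1$, and the $I_1(e)$, $e\in L^2(\R)$, form a centered semicircular family with covariance $\langle e,e'\rangle$. Moreover, the {\em product formula} reads
\begin{equation}\label{prod}
I_m(f)\,I_{m'}(g)=\sum_{r=0}^{m\wedge m'}I_{m+m'-2r}(f\overset{r}{\frown}g),
\end{equation}
where, for $y\in\R^{m-r}$ and $z\in\R^{m'-r}$,
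\[
f\overset{r}{\frown}g\,(y,z)=\int_{\R^r}f(y,x_1,\ldots,x_r)\,g(x_r,\ldots,x_1,z)\,dx_1\cdots dx_r .
\]

Since $\rho$ is positive semidefinite, there are unit vectors $e_k\in L^2(\R)$ with $\langle e_k,e_l\rangle=\rho(k-l)$. By (\ref{wick}) we may assume that $X_k=I_1(e_k)$. Formula (\ref{prod}) shows that the $I_s(e_k^{\otimes s})$ obey the Tchebycheff recursion, so that
\begin{equation}\label{tch}
U_s(X_k)=I_s(e_k^{\otimes s}).
\end{equation}

\subsection{Slowly varying functions}

Let $L$ be as in Theorem \ref{main}. The uniform convergence theorem \cite[Theorem 1.2.1]{BGT} states that $L(cn)/L(n)\to 1$ uniformly for $c$ in compact subsets of $(0,\infty)$. Potter's bound \cite[Theorem 1.5.6(ii)]{BGT} states that for each $\delta>0$ there is $C$ such that
\begin{equation}\label{potter}
L(x)/L(y)\leq C\max\big\{(x/y)^{\delta},(x/y)^{-\delta}\big\},\qquad x,y>0.
\end{equation}
In particular $n^{-D}L(n)\to 0$.

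\section{Non-commutative Tchebycheff processes}\label{s:R}

Let $H\in(\frac12,1)$ and $D=(2-2H)/q$, so that $H=1-qD/2$. With $\beta$ the Beta function, set
\[
u_x(y)=\beta\big(\tfrac{1-D}{2},D\big)^{-1/2}\,(x-y)_+^{-(1+D)/2}.
\]
For $x<x'$, the substitution $y=x-(x'-x)v$ gives
\begin{equation}\label{beta}
\int_\R u_x(y)\,u_{x'}(y)\,dy=|x-x'|^{-D}.
\end{equation}

\begin{defi}[{\cite[Definition 3.5]{NT}}]\label{d:R}
The $q$th non-commutative Tchebycheff process of parameter $H$ is
\[
R_{H,q}(t)=\sqrt{H(2H-1)}\ I_q\left(\int_0^t u_x^{\otimes q}\,dx\right),\qquad t\geq 0.
\]
\end{defi}

The kernel belongs to $L^2(\R^q)$, since its squared norm is $\int_0^t\!\int_0^t|x-x'|^{-qD}dx\,dx'$ and $qD<1$.

\section{Joint moments and diagrams}\label{s:joint}

Given positive integers ${\bf s}=(s_1,\ldots,s_p)$, place $s_1+\cdots+s_p$ dots on a line, in consecutive blocks of sizes $s_1,\ldots,s_p$. A {\em diagram} is a non-crossing pairing of the dots in which no arc joins two dots of the same block. Let $\G({\bf s})$ be the set of diagrams. Shrinking each block to a point turns $\pi\in\G({\bf s})$ into a loopless multigraph on $\{1,\ldots,p\}$, in which vertex $i$ has degree $s_i$. We write $\prod_{ij\in\pi}$ for a product over its edges, counted with multiplicity.

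For $f_i\in L^2(\R^{s_i})$, let the dots of block $i$ stand for the arguments of $f_i$. Denote by $\int_\pi f_1\otimes\cdots\otimes f_p$ the number obtained by identifying the two variables on each arc of $\pi$ and integrating over all the resulting variables.

\begin{prop}[{\cite[Proposition 1.38]{KNPS}}]\label{p:diag}
We have
\[
\ff\big(I_{s_1}(f_1)\cdots I_{s_p}(f_p)\big)=\sum_{\pi\in\G({\bf s})}\int_\pi f_1\otimes\cdots\otimes f_p .
\]
\end{prop}

\begin{proof}
Expand the product from left to right using (\ref{prod}). At block $i$ one chooses a number $r$ and joins the first $r$ dots of the block, in turn, each to the rightmost unjoined dot of the earlier blocks. Joined variables are identified and integrated out; the integrals converge absolutely by Cauchy--Schwarz. Applying $\ff$ retains exactly the sequences of choices that leave no dot unjoined.

No arc is ever drawn over an unjoined dot, so these sequences produce diagrams, and distinct sequences produce distinct diagrams. Conversely, in any diagram the dots of a block that are joined to the left precede those joined to the right, and the dots under an arc are joined among themselves, since otherwise two arcs would cross. Hence every diagram is produced.
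\end{proof}

Fix from now on $p\geq 1$, times $t_1,\ldots,t_p\geq 0$ and an integer $T\geq\max(1,t_1,\ldots,t_p)$. By (\ref{tch}) and Proposition \ref{p:diag},
\begin{equation}\label{momV}
\ff\big(V_n(t_1)\cdots V_n(t_p)\big)=\sum_{s_1,\ldots,s_p\geq q}a_{s_1}\cdots a_{s_p}\sum_{\pi\in\G({\bf s})}J_n(\pi),
\end{equation}
where
\[
J_n(\pi)=\sum_{k_1=1}^{[nt_1]}\cdots\sum_{k_p=1}^{[nt_p]}\ \prod_{ij\in\pi}\rho(k_i-k_j).
\]
Only finitely many diagrams occur in (\ref{momV}), and they do not depend on $n$. Likewise, Proposition \ref{p:diag}, Tonelli's theorem and (\ref{beta}) give
\begin{equation}\label{momR}
\frac{\ff\big(R_{H,q}(t_1)\cdots R_{H,q}(t_p)\big)}{(H(2H-1))^{p/2}}
=\sum_{\pi\in\G(q,\ldots,q)}\int_{\Delta}\ \prod_{ij\in\pi}|x_i-x_j|^{-D}\,dx,
\qquad \Delta=\prod_{i=1}^p(0,t_i].
\end{equation}

\section{Proof of Theorem \ref{main}}\label{s:proof}

Both parts rest on the following inequality.

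\begin{lemma}\label{l:key}
Let $(E,\mu)$ be a finite measure space and let $w:E^2\to[0,\infty]$ be symmetric and measurable. Put $b(0)=\mu(E)$ and
\[
b(g)=\sup_{y\in E}\int_E w(x,y)^g\,\mu(dx),\qquad g\geq 1.
\]
List the vertices of $\pi\in\G({\bf s})$ in any order. Let $g_i$ and $h_i$ be the numbers of edges joining $i$ to earlier and to later vertices respectively, so that $g_i+h_i=s_i$. Then
\[
\left(\int_{E^p}\prod_{ij\in\pi}w(x_i,x_j)\,d\mu^{\otimes p}\right)^2\leq\ \prod_{i=1}^p b(g_i)\,b(h_i).
\]
\end{lemma}

\begin{proof}
By H\"older's inequality, $\int_E w(x,y_1)\cdots w(x,y_h)\,\mu(dx)\leq b(h)$ for all $h\geq 0$ and $y_1,\ldots,y_h\in E$. Integrate out the variables one at a time in the chosen order, using this bound each time. When $x_i$ is reached, it appears in exactly $h_i$ of the remaining factors, so the integral is at most $\prod_i b(h_i)$. The opposite order shows that it is at most $\prod_i b(g_i)$. Multiply the two bounds.
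\end{proof}

Below, $C$ denotes constants that depend neither on $n$ nor on the variables of integration.

\subsection{Proof of the central limit theorem (\ref{clt})}

{\it Step 1 (Diagrams in which a vertex has two neighbours)}. Apply Lemma \ref{l:key} to $E=\{1,\ldots,nT\}$ with counting measure and $w(k,l)=|\rho(k-l)|$, writing $b_n$ for $b$. Let $s\geq q$. Then $\sum_k|\rho(k)|^s<\infty$, so $b_n(s)=O(1)$, while $b_n(0)=nT$. For $0<g<s$ and any integer $M\geq 0$, H\"older's inequality gives
\begin{equation}\label{holder}
b_n(g)\leq 2M+1+(2nT)^{1-g/s}\Big(\sum_{|k|>M}|\rho(k)|^s\Big)^{g/s}.
\end{equation}
Since $M$ is arbitrary, $b_n(g)=o(n^{1-g/s})$. Taking $s=g+h\geq q$, we find that
\[
b_n(g)\,b_n(h)=O(n),\qquad\mbox{and}\qquad b_n(g)\,b_n(h)=o(n)\quad\mbox{if $g,h\geq 1$.}
\]
If a vertex $i$ of $\pi$ has two distinct neighbours, choose an order that puts $i$ between them. Then $g_i,h_i\geq 1$, and the lemma yields $J_n(\pi)=o(n^{p/2})$.

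\medskip

{\it Step 2 (The remaining diagrams)}. If every vertex of $\pi$ has just one neighbour, the neighbours form a pairing $\tau\in NC_2(p)$ with $s_i=s_j$ for all $\{i,j\}\in\tau$. Each such $\tau$ comes from exactly one diagram in $\G({\bf s})$, the one that joins paired blocks by nested arcs. For this diagram,
\[
\frac{J_n(\pi)}{n^{p/2}}=\prod_{\{i,j\}\in\tau}\frac1n\sum_{k=1}^{[nt_i]}\sum_{l=1}^{[nt_j]}\rho(k-l)^{s_i}
\ \longrightarrow\ \prod_{\{i,j\}\in\tau}(t_i\wedge t_j)\sum_{m\in\Z}\rho(m)^{s_i}.
\]
The limit follows from dominated convergence, because for fixed $m$ the number of pairs $(k,l)$ with $k-l=m$ is $n(t_i\wedge t_j)+O(1)$, and it never exceeds $nT$. Summing over ${\bf s}$ in (\ref{momV}), we obtain
\[
n^{-p/2}\,\ff\big(V_n(t_1)\cdots V_n(t_p)\big)\ \longrightarrow\ \sum_{\tau\in NC_2(p)}\ \prod_{\{i,j\}\in\tau}\sigma^2\,(t_i\wedge t_j).
\]
The case $p=2$, $t_1=t_2=1$ shows that $\sigma^2\geq 0$. By (\ref{wick}), the limit is the corresponding moment of $\sigma S$. \qed

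\subsection{Proof of the non-central limit theorem (\ref{nclt})}

Here $0<\rho\leq 1$, $\rho(n)\to 0$, and the normalizing constant in (\ref{nclt}) is $A_n=n\rho(n)^{q/2}$. For $x,y\in(0,T]$, set $w_n(x,y)=\rho(\lceil nx\rceil-\lceil ny\rceil)$. Then
\begin{equation}\label{int}
\frac{J_n(\pi)}{A_n^p}=\rho(n)^{-pq/2}\int_{\Delta_n}\prod_{ij\in\pi}w_n(x_i,x_j)\,dx,
\qquad \Delta_n=\prod_{i=1}^p\Big(0,\frac{[nt_i]}{n}\Big].
\end{equation}
Choose real numbers $d>D$ and $\gamma>q$ with $\gamma d<1$. We shall apply Lemma \ref{l:key} to $E=(0,T]$ with Lebesgue measure.

\medskip

{\it Step 1 (The rescaled correlation)}. For $x\neq y$ in $(0,T]$, we claim that
\begin{equation}\label{wn}
\frac{w_n(x,y)}{\rho(n)}\to|x-y|^{-D}
\qquad\mbox{and}\qquad
\frac{w_n(x,y)}{\rho(n)}\leq C\,|x-y|^{-d}.
\end{equation}
Let $k=|\lceil nx\rceil-\lceil ny\rceil|$. As $k/n\to|x-y|$, the limit follows from the uniform convergence theorem. For the bound, put $m=\max(k,1)$, so that $\rho(k)\leq\rho(m)/\rho(1)$ and $|x-y|/2\leq m/n\leq T$. Then (\ref{potter}) with $\delta=d-D$ gives $\rho(m)/\rho(n)\leq C(m/n)^{-d}\leq C|x-y|^{-d}$.

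\medskip

{\it Step 2 (Diagrams with a vertex of degree greater than $q$)}. Take $w=w_n$ in Lemma \ref{l:key}, with any order, and again write $b_n$ for $b$. Since $w_n\leq 1$, we have $w_n^g\leq w_n^{g\wedge\gamma}$. Hence (\ref{wn}) and $\gamma d<1$ give $b_n(g)\leq C\rho(n)^{g\wedge\gamma}$, and therefore
\[
b_n(g_i)\,b_n(h_i)\leq C\rho(n)^{(g_i\wedge\gamma)+(h_i\wedge\gamma)}\leq C\rho(n)^{s_i\wedge\gamma}.
\]
The square of (\ref{int}) is thus at most $C\prod_i\rho(n)^{(s_i\wedge\gamma)-q}$. All the exponents are non-negative, so this tends to $0$ as soon as some $s_i$ exceeds $q$.

\medskip

{\it Step 3 (The remaining diagrams)}. If $\pi\in\G(q,\ldots,q)$, then $\pi$ has $pq/2$ edges, and (\ref{int}) is the integral over $\Delta_n$ of $\prod_{ij\in\pi}\big(w_n(x_i,x_j)/\rho(n)\big)$. By (\ref{wn}), this product is dominated by $C\prod_{ij\in\pi}|x_i-x_j|^{-d}$. That function is integrable on $(0,T]^p$ by Lemma \ref{l:key}, because for $w(x,y)=|x-y|^{-d}$ we have $b(g)<\infty$ whenever $g\leq q$. By dominated convergence and (\ref{momV}),
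\[
A_n^{-p}\,\ff\big(V_n(t_1)\cdots V_n(t_p)\big)\ \longrightarrow\ a_q^p\sum_{\pi\in\G(q,\ldots,q)}\int_\Delta\ \prod_{ij\in\pi}|x_i-x_j|^{-D}\,dx .
\]
By (\ref{momR}), this is the corresponding moment of $a_qR_{H,q}/\sqrt{H(2H-1)}$ with $H=1-qD/2$. Since $H(2H-1)=(1-\frac{qD}{2})(1-qD)$, this proves (\ref{nclt}). \qed

\begin{thebibliography}{99}

\bibitem{BS} P. Biane and R. Speicher (1998). Stochastic calculus with respect to free Brownian motion and analysis on Wigner space. {\it Probab. Theory Related Fields} {\bf 112}, 373--409.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels (1987). {\it Regular Variation}. Cambridge University Press.

\bibitem{BC} S. Bourguin and S. Campese (2018). Free quantitative fourth moment theorems on Wigner space. {\it Int. Math. Res. Not.}, no.~16, 4969--4990.

\bibitem{BM} P. Breuer and P. Major (1983). Central limit theorems for non-linear functionals of Gaussian fields. {\it J. Multivariate Anal.} {\bf 13}, 425--441.

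\bibitem{DNN} A. Deya, S. Noreddine and I. Nourdin (2012). Fourth moment theorem and $q$-Brownian chaos. arXiv:1202.2545.

\bibitem{DM} R. L. Dobrushin and P. Major (1979). Non-central limit theorems for non-linear functionals of Gaussian fields. {\it Z. Wahrsch. Verw. Gebiete} {\bf 50}, 27--52.

\bibitem{KNPS} T. Kemp, I. Nourdin, G. Peccati and R. Speicher (2012). Wigner chaos and the fourth moment. {\it Ann. Probab.} {\bf 40}, 1577--1635.

\bibitem{NS} A. Nica and R. Speicher (2006). {\it Lectures on the Combinatorics of Free Probability}. Cambridge University Press.

\bibitem{N} I. Nourdin (2012). Lectures on Gaussian approximations with Malliavin calculus. arXiv:1203.4147.

\bibitem{NPS} I. Nourdin, G. Peccati and R. Speicher (2011). Multidimensional semicircular limits on the free Wigner chaos. arXiv:1107.5135.

\bibitem{NT} I. Nourdin and M. S. Taqqu (2011). Central and non-central limit theorems in a free probability setting. arXiv:1110.2703.

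\bibitem{T1} M. S. Taqqu (1975). Weak convergence to fractional Brownian motion and to the Rosenblatt process. {\it Z. Wahrsch. Verw. Gebiete} {\bf 31}, 287--302.

\bibitem{T2} M. S. Taqqu (1979). Convergence of integrated processes of arbitrary Hermite rank. {\it Z. Wahrsch. Verw. Gebiete} {\bf 50}, 53--83.

\end{thebibliography}

\end{document}
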